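\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\Fu}{\mathbb{F}_u^+}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator*{\Mean}{Mean}

\begin{document}
\title[Dilation by Averaging]{Dilating Defect Free Representations\\by Averaging}
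\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Davidson, Power and Yang that a
defect free pair of $u$-commuting row contractions has a unique minimal
$*$-dilation. The dilation is the left regular representation itself, with
the sum of squares in the Fock space norm replaced by a mean of squares. No
other dilation theorem is used, and complete contractivity can be read off
from the construction. We deduce the description of the C*-envelope of $\A_u$
and Solel's dilation theorem, both of which preceded these results in the
original treatment.
\end{abstract}

\maketitle

\section{Introduction}

A rank 2 graph on one vertex, in the sense of Kumjian and Pask \cite{KumPask},
prescribes commutation relations between two free families of generators.
Davidson, Power and Yang \cite{DPY} studied these, and more generally the
relations
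\[
 A_iB_j = \sum_{i'=1}^m\sum_{j'=1}^n u_{(i,j),(i',j')}B_{j'}A_{i'}
\]
given by a unitary matrix $u$. Their main dilation theorem
\cite[Theorem~5.1]{DPY} concerns solutions which are \textit{defect free},
meaning that $\sum A_iA_i^* = I = \sum B_jB_j^*$. It states that such a pair
of rows has a unique minimal dilation to two families of Cuntz isometries
obeying the same relations. Our purpose is to give a simpler proof.

We know of four earlier routes to existence. The one in \cite{DPY} goes
through Solel's version \cite{Sol} of And\^o's theorem, which is obtained
there from the Frazho--Bunce--Popescu theorem. Skalski and Zacharias
\cite{SZ} treat graphs of any rank by constructing a Poisson transform on the
Toeplitz C*-algebra and applying Stinespring's theorem. Shalit
\cite[Theorem~5.2]{Sha} encodes a representation of a product system as a
commutative semigroup of coisometries, and recovers the dilation from a
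unitary dilation of that semigroup. The most elementary route is a direct
limit of Hilbert spaces. This was used for one parameter by Muhly and Solel
\cite[Theorem~3.7]{MS}, and recently for higher rank graphs by Brothier, Sims
and Wijesena \cite[Section~4]{BSW}.

Our starting point is the formal series $\sum_w w\otimes\sigma(w)^*h$ attached
to a defect free representation $\sigma$ and a vector $h$. Each homogeneous
component has norm $\|h\|$. So the series does not belong to Fock space unless
$h=0$, but its \textit{mean} square norm is exactly $\|h\|$. Left
multiplication is still row isometric for the mean square norm, and one line
of calculation shows that it dilates $\sigma$.

Unlike the first three routes, this calls on no prior dilation theorem. Unlike
the direct limit, it uses a space and operators which depend only on the
Hilbert space of $\sigma$, so there are no connecting maps and no
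compatibility conditions to check. Moreover, every norm inequality on Fock
space survives averaging. Hence $\sigma$ is completely contractive, a fact
which in \cite[Corollary~5.3]{DPY} depends on a gauge invariant uniqueness
theorem.

The ingredients have a history. The series above is Popescu's Poisson kernel
\cite{Pop} with the radial weights and the defect operator removed, and in
this respect \cite{SZ} is the closest earlier work. Making a Hilbert space out
of bounded sequences by a generalised limit goes back to Calkin \cite{Cal} and
Berberian \cite{Ber}. For uniqueness we keep the idea of raising words to a
common degree from \cite[Lemma~5.4]{DPY}, arranged so that the same identity
also shows that the dilation is defect free. The theorems themselves are all
known. Our contribution is the proof by the mean square norm.

The whole proof is in Section~\ref{S:main}. The last two sections show that
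the order of \cite{DPY} can now be reversed, by deriving from it the
C*-envelope theorem and Solel's theorem.

\section{Unitary relations and row operators}

This section only fixes notation. Let $E$ and $F$ be nonzero Hilbert spaces
and let $u:E\otimes F\to F\otimes E$ be unitary. The setting of \cite{DPY} is
$E=\bC^m$ and $F=\bC^n$, with bases $\{e_i\}$ and $\{f_j\}$. Infinite
dimensions cost nothing, and will be useful in Section~\ref{S:Solel}.

For $p=(p_1,p_2)\in\bZ_+^2$, put $X_p=E^{\otimes p_1}\otimes F^{\otimes p_2}$.
Using $u$ to interchange adjacent factors identifies $X_q\otimes X_p$
unitarily and associatively with $X_{q+p}$. This is the product system $X_u$
of \cite{DPY,Sol}. We write $xy$ for $x\otimes y$, so that the algebraic
direct sum $\cP$ of the spaces $X_p$ is a unital graded algebra. It is denoted
$\bC[\Fu]$ in \cite{DPY}. Likewise, if $\H$ is a Hilbert space, $x\in X_q$ and
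$\xi\in X_p\otimes\H$, then $x\xi$ denotes the vector $x\otimes\xi$ of
$X_{q+p}\otimes\H$.

A \textit{representation} is a unital homomorphism $\sigma:\cP\to\B(\H)$ whose
\textit{row operators}
\[
 \sigma_p : X_p\otimes\H\to\H, \qquad \sigma_p(x\otimes h)=\sigma(x)h,
\]
are bounded, as they always are when $E$ and $F$ are finite dimensional.
Multiplicativity says that $\sigma_{q+p}=\sigma_q(I\otimes\sigma_p)$, that is,
\begin{equation}\label{E:mult}
 \sigma_{q+p}(x\xi)=\sigma(x)\sigma_p\xi
 \qquad (x\in X_q,\ \xi\in X_p\otimes\H).
\end{equation}
Thus a representation amounts to two bounded rows $A=\sigma_{(1,0)}$ and
$B=\sigma_{(0,1)}$ such that
\begin{equation}\label{E:comm}
 A(I_E\otimes B)=B(I_F\otimes A)(u\otimes I_\H).
\end{equation}
In coordinates, these are the relations in the introduction.

\begin{defn}
A representation is \textit{row contractive}, \textit{row isometric},
\textit{defect free}, or a \textit{$*$-representation} if $A$ and $B$ are
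respectively contractions, isometries, coisometries, or unitaries. Every
$\sigma_p$ then has the same property, by multiplicativity.

A representation $\pi$ on $\K\supset\H$ is a \textit{dilation} of $\sigma$ if
$\sigma(a)=P_\H\pi(a)|_\H$ for all $a\in\cP$. It is a \textit{$*$-dilation} if
it is also a $*$-representation, and it is \textit{minimal} if no proper
reducing subspace contains $\H$.
\end{defn}

In \cite{DPY}, the subspace $\H$ is also required to be semi-invariant. This
is automatic by Sarason's lemma \cite{Sar}. In the main theorem we shall see
directly that $\H$ is coinvariant.

The left regular representation $\lambda$ is left multiplication on the Fock
space $\H_u=\bigoplus_p X_p$, and $\A_u$ is the norm closure of
$\lambda(\cP)$. We call $\sigma$ \textit{completely contractive} if
$\|\sigma(a)\|\le\|\lambda(a)\|$ for every matrix $a$ over $\cP$, and
\textit{completely isometric} if equality always holds.

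\begin{eg}
Suppose that $u(e_i\otimes f_j)=f_{j'}\otimes e_{i'}$, where
$(i',j')=\theta(i,j)$ for a permutation $\theta$. The words in the generators
form the 2-graph semigroup $\Fth$, and those of degree $p$ are an orthonormal
basis of $X_p$. A representation is \textit{atomic} if $\H$ has an orthonormal
basis, each member of which is sent by each word either to $0$ or to a
unimodular multiple of a basis vector.
\end{eg}

\section{The defect free dilation theorem}\label{S:main}

The following statement combines Theorem~5.1, Lemmas~5.2 and~5.4, and
Corollary~5.3 of \cite{DPY}.

\begin{thm}[Davidson--Power--Yang]\label{T:main}
A defect free representation $\sigma$ on $\H$ has a minimal $*$-dilation.
Every minimal row isometric dilation of $\sigma$ is equivalent to this one by
a unitary which fixes $\H$. Moreover, $\sigma$ is completely contractive.
\end{thm}

We prove one lemma for existence and one for uniqueness. Fix a Banach limit,
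let $Q_N=\{0,\dots,N-1\}^2$, and for a bounded function $\varphi$ on
$\bZ_+^2$ put
\[
 \Mean_p \varphi(p) = \LIM_N \frac1{N^2}\sum_{p\in Q_N}\varphi(p).
\]
This is a positive unital linear functional. It is unchanged when $\varphi(p)$
is replaced by $\varphi(q+p)$, because $Q_N$ and $q+Q_N$ differ in $O(N)$
points.

\begin{lem}\label{L:exist}
A defect free representation $\sigma$ has a dilation which is row isometric
and completely contractive.
\end{lem}

\begin{proof}
Let $\cS$ be the space of formal series $\xi=\sum_p\xi_p$ with
$\xi_p\in X_p\otimes\H$ and $\sup_p\|\xi_p\|<\infty$. It is a $\cP$-module
under left multiplication. Give it the semi-inner product
\[
 [\xi,\eta]=\Mean_p\,\ip{\xi_p,\eta_p}.
\]
For $x,y\in X_q$, invariance of the mean gives
\[
 [x\xi,y\eta]=\Mean_p\,\ip{x\xi_p,y\eta_p}=\ip{x,y}\,[\xi,\eta].
\]
So left multiplication induces a row isometric representation $\pi$ on the
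Hausdorff completion $\K$ of $\cS$.

Each $\sigma_p^*$ is an isometry, so $Jh=\sum_p\sigma_p^*h$ defines an
isometry of $\H$ into $\K$. For $x\in X_q$ and $h,k\in\H$, invariance and
\eqref{E:mult} give
\begin{align*}
 [xJh,Jk] &= \Mean_p\,\ip{x\sigma_p^*h,\sigma_{q+p}^*k}\\
 &= \Mean_p\,\ip{\sigma(x)\sigma_p\sigma_p^*h,k} = \ip{\sigma(x)h,k}.
\end{align*}
Thus $\pi$ dilates $\sigma$.

Finally, let $T_N$ denote truncation to the degrees in $Q_N$. Then
$T_N\xi\in\H_u\otimes\H$ and $[\xi,\xi]=\LIM_N N^{-2}\|T_N\xi\|^2$. Left
multiplication never lowers either coordinate of the degree, so for $a\in\cP$,
\[
 \|T_N(a\xi)\| = \|T_N(\lambda(a)\otimes I)T_N\xi\|
 \le \|\lambda(a)\|\,\|T_N\xi\|.
\]
Hence $\|\pi(a)\|\le\|\lambda(a)\|$. The same line applies when $a$ is a
matrix over $\cP$ and $\xi$ is a column over $\cS$.
\end{proof}

\begin{lem}\label{L:unique}
Let $\pi$ be any row isometric dilation of a defect free representation
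$\sigma$, and let $\K_0$ be the closed span of $\pi(\cP)\H$. Then $\H$ is
coinvariant, $\K_0$ is reducing, and $\pi|_{\K_0}$ is a $*$-representation.
For $x\in X_p$, $y\in X_q$ and $h,k\in\H$,
\begin{equation}\label{E:gram}
 \ip{\pi(x)h,\pi(y)k} = \ip{x\sigma_q^*h,\,y\sigma_p^*k}.
\end{equation}
\end{lem}

\begin{proof}
The vector $\pi_q\sigma_q^*h$ has norm $\|h\|$, and its projection onto $\H$
is $\sigma_q\sigma_q^*h=h$. Therefore $h=\pi_q\sigma_q^*h$. Applying $\pi_q^*$
gives $\pi_q^*\H\subset X_q\otimes\H$, so $\H$ is coinvariant. Applying
$\pi(x)$ instead gives, by \eqref{E:mult},
\begin{equation}\label{E:raise}
 \pi(x)h=\pi_{p+q}(x\sigma_q^*h).
\end{equation}
In the same way $\pi(y)k=\pi_{p+q}(y\sigma_p^*k)$. As $\pi_{p+q}$ is an
isometry, \eqref{E:gram} follows.

Since $\pi_{p+q}=\pi_q(I\otimes\pi_p)$, equation \eqref{E:raise} also places
every $\pi(x)h$ in $\pi_q(X_q\otimes\K_0)$, which is a closed subspace of
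$\K_0$. So $\pi_q(X_q\otimes\K_0)=\K_0$ for all $q$. Thus the rows of
$\pi|_{\K_0}$ are unitary. Also $\pi_q^*\K_0=X_q\otimes\K_0$, so the invariant
subspace $\K_0$ is reducing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:unique}, $\K_0$ is the smallest reducing subspace containing
$\H$, and restricting the dilation of Lemma~\ref{L:exist} to it yields a
minimal $*$-dilation. This is completely contractive, and hence so is its
compression $\sigma$. The right side of \eqref{E:gram} depends only on
$\sigma$. So if $\pi$ and $\pi'$ are minimal row isometric dilations, then
$\pi(x)h\mapsto\pi'(x)h$ extends to a unitary, which fixes $\H$ and
intertwines $\pi$ with $\pi'$.
\end{proof}

With cubes in place of squares, the proof applies unchanged to product systems
of Hilbert spaces over $\bZ_+^r$ for any $r$. Formula \eqref{E:gram} also
gives the atomic refinement \cite[Theorem~5.5]{DPY}, by essentially the
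original argument.

\begin{cor}
The minimal $*$-dilation of an atomic defect free representation of $\Fth$ is
atomic.
\end{cor}

\begin{proof}
Let $\sigma$ be atomic for the basis $\{\zeta_k\}$. A contraction cannot send
two basis vectors to unimodular multiples of the same one. So for each word
$w$, the vector $\sigma(w)^*\zeta_k$ is $0$ or a unimodular multiple of a
basis vector. The unit vector
$\sigma_q^*\zeta_k=\sum_{d(w)=q}w\otimes\sigma(w)^*\zeta_k$, summed over the
words of degree $q$, therefore has just one nonzero term. By \eqref{E:gram},
any two of the unit vectors $\pi(x)\zeta_k$, for $x\in\Fth$, are orthogonal or
proportional. One vector from each of the resulting lines gives the required
basis.
\end{proof}

\section{The C*-envelope}

From now on $E=\bC^m$ and $F=\bC^n$. Let $\O_{X_u}$ be the universal
C*-algebra for $*$-representations, with generating representation $s$. We
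recover Theorems~3.6 and~3.8 of \cite{DPY}. For graphs, the identification of
the envelope is due to Katsoulis and Kribs \cite{KK}; see Dor-On and Katsoulis
\cite{DK} for far more general product systems. Once $s$ is known to be
completely contractive, a standard multiplicative domain argument replaces the
gauge action and the analysis of its fixed point algebra.

We use three facts from \cite{Pau}. A unital complete contraction from a
unital subspace of a C*-algebra into $\B(\K)$ has a unital completely positive
extension $\Phi$ (Arveson). Such a map $\Phi$ is a compression of a unital
$*$-homomorphism (Stinespring). It satisfies $\Phi(b)^*\Phi(b)\le\Phi(b^*b)$,
and the elements $b$ with equality for both $b$ and $b^*$ form a
C*-subalgebra on which $\Phi$ is multiplicative (Choi).

\begin{eg}
We recall the tail representations of \cite{DPY}. Given an infinite word
$\tau=e_{i_0}f_{j_0}e_{i_1}f_{j_1}\cdots$, take a sequence of copies of $\H_u$
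and imbed the $t$-th in the next by right multiplication by $e_{i_t}f_{j_t}$.
These isometries commute with $\lambda$. So the closed union carries a row
isometric representation $\lambda_\tau$ which restricts to $\lambda$ on each
copy. A vector of degree $p$ in one copy has degree $p+(1,1)$ in the next, and
hence lies in the range of both rows. Thus $\lambda_\tau$ is a
$*$-representation.
\end{eg}

\begin{thm}\label{T:env}
The representation $s$ is completely isometric, and $\O_{X_u}$ is the
C*-envelope of $\A_u$. Every $\lambda_\tau$ is faithful on $\O_{X_u}$. A
representation has a $*$-dilation if and only if it is completely contractive.
\end{thm}

\begin{proof}
Regard $\O_{X_u}$ as a unital subalgebra of some $\B(\K)$. For a matrix $a$
over $\cP$,
\[
 \|\lambda(a)\|\le\|\lambda_\tau(a)\|\le\|s(a)\|\le\|\lambda(a)\|,
\]
by restriction, universality and Theorem~\ref{T:main} respectively. So $s$ and
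$\lambda_\tau$ are completely isometric.

Let $\rho$ be any completely isometric representation, and let $\fB$ be the
C*-algebra it generates. Extend $\rho(a)\mapsto s(a)$ to a unital completely
positive map $\Phi:\fB\to\B(\K)$. Put $b_i=\rho(e_i)$ and $S_i=s(e_i)$. The
row $[b_1\ \dots\ b_m]$ is a contraction, so
\[
 I=S_i^*S_i\le\Phi(b_i^*b_i)\le I \qand
 I=\sum_i S_iS_i^*\le\sum_i\Phi(b_ib_i^*)\le I .
\]
This forces equality in the Schwarz inequality for each $b_i$ and $b_i^*$. The
same holds for the $\rho(f_j)$. Hence $\Phi$ is a $*$-homomorphism of $\fB$
onto $\O_{X_u}$ with $\Phi\rho=s$, which is the defining property of the
C*-envelope. When $\rho=\lambda_\tau$, the map $\Phi$ is a left inverse of the
canonical map $\O_{X_u}\to\fB$, so the latter is faithful.

If $\sigma$ is completely contractive, then the theorems of Arveson and
Stinespring, applied to $s(a)\mapsto\sigma(a)$, give a $*$-dilation.
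Conversely, $*$-representations are completely contractive by
Theorem~\ref{T:main}, and so are their compressions.
\end{proof}

\section{Solel's theorem}\label{S:Solel}

A row contractive representation can be made defect free by adding generators.
This reduces Solel's theorem, in the form \cite[Theorem~4.6]{DPY}, to
Lemma~\ref{L:exist}. The reduction is a form of the familiar unitalisation of
completely positive maps; compare Shalit and Skeide \cite{SS}. Matching the
two defects by a unitary is And\^o's idea \cite{And}, which also underlies the
treatment of commuting completely positive maps in \cite{SS,Sol}. We write
$\zeta\omega^*$ for the operator $k\mapsto\ip{k,\omega}\zeta$.

\begin{thm}[Solel]
Every row contractive representation $\sigma$ has a row isometric dilation.
\end{thm}

\begin{proof}
Add to $\sigma$ an infinite dimensional direct summand on which the generators
act as $0$. So we may suppose that $\H$ is infinite dimensional and contains a
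unit vector $\omega$ annihilated by the generators and their adjoints. Let $A$
and $B$ be the rows of $\sigma$, and put $C=A(I\otimes B)$. On
$\hat E=E\oplus\H$ and $\hat F=F\oplus\H$, define
\begin{align*}
 \alpha(e\oplus h)&=\sigma(e)+\big((I-AA^*)^{1/2}h\big)\omega^*,\\
 \beta(f\oplus h)&=\sigma(f)+\big((I-BB^*)^{1/2}h\big)\omega^*.
\end{align*}
The corresponding rows $\hat A:\hat E\otimes\H\to\H$ and
$\hat B:\hat F\otimes\H\to\H$ are coisometries. Hence so are
$R_1=\hat A(I\otimes\hat B)$ and $R_2=\hat B(I\otimes\hat A)$.

Write $\hat E\otimes\hat F=(E\otimes F)\oplus\N_1$, where
$\N_1=(\H\otimes F)\oplus(\hat E\otimes\H)$. The products
$\alpha(0\oplus h)\sigma(f)$ vanish, and the products
$\alpha(x)\beta(0\oplus h)$ vanish on $\omega^\perp$. So there is a bounded
operator $G_1:\N_1\to\H$, zero on $\H\otimes F$, such that
\[
 R_1(z\otimes k)=\ip{k,\omega}\,G_1z \qquad (z\in\N_1,\ k\in\H).
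\]
Symmetrically, $\hat F\otimes\hat E=(F\otimes E)\oplus\N_2$, and $R_2$
determines an operator $G_2:\N_2\to\H$ which is zero on $\H\otimes E$. Both
$\ker G_1$ and $\ker G_2$ have dimension $\dim\H$.

On the remaining summands, $R_1$ is $C$ and $R_2$ is $C(u^*\otimes I)$, by
\eqref{E:comm}. Therefore
\[
 G_1G_1^*=I-CC^*=G_2G_2^*.
\]
So $G_1^*h\mapsto G_2^*h$ is isometric, and since the kernels have equal
dimension, it extends to a unitary $v:\N_1\to\N_2$. Then $G_1=G_2v$, whence
$R_1=R_2((u\oplus v)\otimes I)$.

Thus $\hat A$ and $\hat B$ define a defect free representation for the unitary
$u\oplus v$. Let $\pi$ be the row isometric dilation given by
Lemma~\ref{L:exist}. As $u\oplus v$ extends $u$, the operators $\pi(e)$ and
$\pi(f)$, for $e\in E$ and $f\in F$, satisfy the relations for $u$. They
define a row isometric dilation of $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} T. And\^o,
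\textit{On a pair of commutative contractions},
Acta Sci.\ Math.\ (Szeged) \textbf{24} (1963), 88--90.

\bibitem{Ber} S.K. Berberian,
\textit{Approximate proper vectors},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{13} (1962), 111--114.

\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena,
\textit{Classification of representations of higher-rank graph C*-algebras},
preprint, 2026, arXiv:2604.15883.

\bibitem{Cal} J.W. Calkin,
\textit{Two-sided ideals and congruences in the ring of bounded operators in
Hilbert space},
Ann.\ of Math.\ \textbf{42} (1941), 839--873.

\bibitem{DPY} K.R. Davidson, S.C. Power and D. Yang,
\textit{Dilation theory for rank 2 graph algebras},
J. Operator Theory \textbf{63} (2010), 245--270.
Numbering as in arXiv:0705.4496.

\bibitem{DK} A. Dor-On and E. Katsoulis,
\textit{Tensor algebras of product systems and their C*-envelopes},
arXiv:1801.07296.

\bibitem{KK} E. Katsoulis and D.W. Kribs,
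\textit{The C*-envelope of the tensor algebra of a directed graph},
Integral Equations Operator Theory \textbf{56} (2006), 401--414.

\bibitem{KumPask} A. Kumjian and D. Pask,
\textit{Higher rank graph C*-algebras},
New York J. Math.\ \textbf{6} (2000), 1--20.

\bibitem{MS} P.S. Muhly and B. Solel,
\textit{Quantum Markov processes (correspondences and dilations)},
Internat.\ J. Math.\ \textbf{13} (2002), 863--906.

\bibitem{Pau} V. Paulsen,
\textit{Completely bounded maps and operator algebras},
Cambridge University Press, 2002.

\bibitem{Pop} G. Popescu,
\textit{Poisson transforms on some C*-algebras generated by isometries},
J. Funct.\ Anal.\ \textbf{161} (1999), 27--61.

\bibitem{Sar} D. Sarason,
\textit{On spectral sets having connected complement},
Acta Sci.\ Math.\ (Szeged) \textbf{26} (1965), 289--299.

\bibitem{Sha} O.M. Shalit,
\textit{$E_0$-dilation of strongly commuting $CP_0$-semigroups},
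J. Funct.\ Anal.\ \textbf{255} (2008), 46--89; arXiv:0707.1760.

\bibitem{SS} O.M. Shalit and M. Skeide,
\textit{CP-semigroups and dilations, subproduct systems and superproduct
systems: the multi-parameter case and beyond},
arXiv:2003.05166.

\bibitem{SZ} A. Skalski and J. Zacharias,
\textit{Poisson transform for higher-rank graph algebras and its
applications},
J. Operator Theory \textbf{63} (2010), 425--454.

\bibitem{Sol} B. Solel,
\textit{Representations of product systems over semigroups and dilations of
commuting CP maps},
J. Funct.\ Anal.\ \textbf{235} (2006), 593--618.

\end{thebibliography}

\end{document}
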